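\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4}

\begin{document}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Fsep}{F_{\rm sep}}
\newcommand{\Fopt}{F_{\rm opt}}
\newcommand{\Fanc}{F_{\rm anc}}

\title{Optimal lossy interferometry with and without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that NOON states are the best states of at most $K$ bosons for a lossless interferometer, and that non-entangled inputs can beat the shot-noise limit. With losses, the optimal states have in general been known only numerically or asymptotically. Here we obtain the maximal quantum Fisher information for every $K$ and every amount of loss, assuming equal losses in the two arms and no external phase reference. A beta-binomial state attains it exactly with an idle ancilla and, at fixed transmissivity, up to a relative error $O(1/K)$ without one. We then determine when non-entangled inputs reach the optimum. Without losses the best of them give $K^2-7.42\ldots K^{4/3}+O(K)$. With losses they are asymptotically optimal if and only if the mean number of lost bosons tends to zero, to infinity, or to one exceptional value, $2.49\ldots$, at which twin Fock states are optimal.
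\end{abstract}
\maketitle

\section{Introduction}

Suppose that $K$ bosons cross an interferometer whose arms differ by a phase $\theta$. The mean square error of a locally unbiased estimate of $\theta$ from $\nu$ runs is at least $1/(\nu F)$, where $F$ is the quantum Fisher information \cite{BC}. Independent particles give at best $F=K$, the shot-noise limit, while general states can reach $F=K^2$, the Heisenberg limit.

Benatti and Braun \cite{BB} studied this problem for a boson number that fluctuates but never exceeds $K$. They found that an input occupying a single mode, with mean number $\overline N$, can give $F=\overline N(K-\overline N+1)\le (K+1)^2/4$, and that NOON states are optimal if no boson is lost. The one-mode enhancement was later understood to require an external phase reference \cite{JD,Takeoka}. Lang and Caves \cite{LC} optimized over product inputs in both ports. At fixed number $K$ the best one is the twin Fock state \cite{HB}, with $F\simeq K^2/2$. At fixed mean number it is a pair of squeezed vacua, whose boson number is unbounded.

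Much less is known exactly when each arm has transmissivity $\eta<1$. In Refs.~\cite{Dorner,DD} an upper bound on $F$ was maximized numerically. With $r=K(1-\eta)/\eta$, one also has the analytic bound $F\le K^2/(1+r)$ \cite{Escher,KD} and, from a continuum approximation for $r\gg1$, the expansion $F\simeq(K^2/r)(1-2/\sqrt r)$ of the optimum \cite{KSD,KCD}. At fixed $\eta$ the leading term is reached by a product of coherent and squeezed light \cite{DBS}. However, at finite $K$, and in the crossover from Heisenberg to shot-noise scaling, one has had to resort to numerical optimization (see \cite{Klimov}).

In the following we determine the optimum and compare non-entangled inputs with it. Without losses, these reach the full Heisenberg limit asymptotically, and we find the sharp leading correction, Eq.~(\ref{airy}). With losses, we give the exact ancilla-assisted optimum for all $K$ and $\eta$, Eq.~(\ref{main}), and show that the ancilla can be dropped at an asymptotically negligible cost, Eq.~(\ref{noanc}). Finally, we identify the loss regimes in which an entangled input is necessary to reach the optimum, Eq.~(\ref{tri}).

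\section{Quantum Metrology with Lossy Bosons}

\subsection{Basic properties of the quantum Fisher information}

Let $\rho_\theta=e^{-i\theta J}\rho\,e^{i\theta J}$, where $\rho$ has eigenvalues $\lambda_i$ and eigenvectors $|i\rangle$. Then \cite{BC}
\begin{equation}\label{spec}
F[\rho]=2\sum_{\lambda_i+\lambda_j>0}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}\,|\langle i|J|j\rangle|^2 .
\end{equation}
This quantity equals $4\Delta^2J$ for pure states. It is convex, does not increase under $\theta$-independent channels, and is additive over diagonal blocks of $\rho$ that $J$ does not couple.

We shall use two known variational bounds. If $|\Psi\rangle$ purifies $\rho$ and $h$ is Hermitian and acts on the purifying system, then \cite{FI,Escher}
\begin{equation}\label{up}
F[\rho]\le 4\,\|(J-h)\Psi\|^2 .
\end{equation}
For any Hermitian $L$ acting on the system itself \cite{Mac},
\begin{equation}\label{low}
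F[\rho]\ge \tr\,\rho\,\big(2i[J,L]-L^2\big),
\end{equation}
with equality for the symmetric logarithmic derivative.

\subsection{Separability, losses and phase reference}

Let $a,b$ be the input modes of a balanced Mach-Zehnder interferometer and $c=(a+b)/\sqrt2$, $d=(a-b)/\sqrt2$ the modes of its arms. The phase shift is generated by
\begin{equation}
J=\frac{c^\dag c-d^\dag d}{2}=\frac{a^\dag b+ab^\dag}{2}.
\end{equation}
All inputs are supported on $\hat N=a^\dag a+b^\dag b\le K$. Losses are described by the isometry
\begin{equation}\label{V}
V|\psi\rangle=\sum_{p,q\ge0}\frac{(1-\eta)^{(p+q)/2}}{\sqrt{p!\,q!}}\;\eta^{\hat N/2}a^pb^q|\psi\rangle\otimes|p,q\rangle_E ,
\end{equation}
where $E$ is a two-mode environment. This has the same form in terms of $c,d$ if the modes of $E$ are rotated likewise. The loss channel commutes with the phase shift, which we let act last. We write $\gamma_K=K(1-\eta)$.

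We assume that there is no external phase reference, so that coherences between different eigenvalues of $\hat N$ are erased \cite{JD}. This dephasing commutes with both loss and phase shift. We denote by $F_\eta[\rho]$ the quantum Fisher information of the dephased output for the input $\rho$. On dephased states $J$ acts like the generator $c^\dag c$ of Ref.~\cite{BB}, so our lower bounds hold in that setting too.

As in Ref.~\cite{BB}, separability refers to the input modes: a separable state is a mixture of products $|\psi_a\rangle|\psi_b\rangle$. We compare three maxima of $F_\eta$,
\begin{equation}
\Fsep(K,\eta)\le\Fopt(K,\eta)\le\Fanc(K,\eta).
\end{equation}
The first is over separable inputs and the second over all two-mode inputs. In the third, the input may be entangled with a lossless ancilla that takes part only in the final measurement. By convexity, $\Fsep$ is attained on a pure product state. The highest occupied levels $K_a,K_b$ of its factors obey $K_a+K_b\le K$.

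\subsection{Twin Fock states}

As an example needed later, take the input $|\lceil K/2\rceil,\lfloor K/2\rfloor\rangle$ and let $K\to\infty$ with $\gamma_K\to\gamma<\infty$. The number $l$ of lost bosons becomes a Poisson variable of mean $\gamma$, whose averages we denote by $\E_\gamma$. The output is diagonal in the Fock basis of $a,b$. Given $l$, the probability that $p$ bosons were lost from $a$ tends to $w_p=2^{-l}\binom lp$. The operator $J$ couples neighboring values of $p$ at equal $l$, with squared matrix elements asymptotic to $K^2/16$. All terms in (\ref{spec}) are non-negative, whence
\begin{equation}\label{twin}
\liminf_{K\to\infty}\frac{F_\eta}{K^2}\ge\frac14\,\E_\gamma\sum_{p=0}^{l+1}\frac{(w_p-w_{p-1})^2}{w_p+w_{p-1}}
=\frac12\,\E_\gamma\frac1{l+1}.
\end{equation}
In the last step we used that the summand is $2^{-l}\binom{l+1}{p}(l+1-2p)^2/(l+1)^2$.

\section{Phase estimation with at most $K$ bosons}

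\subsection{Separable states without losses}\label{secA}

Let $-\beta=-2.3381\ldots$ be the first zero of the Airy function. We show that
\begin{equation}\label{airy}
\Fsep(K,1)=K^2-2^{5/3}\beta\,K^{4/3}+O(K).
\end{equation}

For a pure product state put $Q_a,P_a=\langle a^\dag a\rangle+\frac12\pm|\langle a^2\rangle|$, and similarly for $b$. These are the largest and the smallest second moment of the quadratures $(e^{i\varphi}a+e^{-i\varphi}a^\dag)/\sqrt2$. Expanding $J^2$ as in Ref.~\cite{LC} gives
\begin{equation}\label{QP}
F_1\le4\langle J^2\rangle\le Q_aQ_b+P_aP_b-\tfrac12 .
\end{equation}

On a vector supported on the levels $0,\dots,m$, the quadrature $(a+a^\dag)/\sqrt2$ acts like its truncation to the levels $0,\dots,m+1$. This truncation is the Jacobi matrix of the Hermite polynomials. Its norm is the largest zero $\xi_{m+2}$ of $H_{m+2}$, so that $Q\le G_m:=\xi_{m+2}^2$. The matrix exchanges the even and odd parts of its top eigenvector, which have equal norm. Thus $Q=G_m$ for
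\begin{equation}\label{chi}
|\chi_m\rangle\propto\sum_{\substack{0\le n\le m\\ m-n\ {\rm even}}}\frac{H_n(\xi_{m+2})}{\sqrt{2^nn!}}\,|n\rangle .
\end{equation}
The standard expansion $\xi_n=(2n+1)^{1/2}-2^{-1/3}\beta(2n+1)^{-1/6}+O(n^{-5/6})$ \cite{DLMF} yields
\begin{equation}\label{G}
G_m=2m-2\beta m^{1/3}+O(1).
\end{equation}

The coefficients in (\ref{chi}) are positive, so the input $|\chi_{\lceil K/2\rceil}\rangle|\chi_{\lfloor K/2\rfloor}\rangle$ saturates the second inequality in (\ref{QP}). It also saturates the first: $J$ changes the parity of $a^\dag a$, and hence has zero mean in every sector of fixed $\hat N$. Therefore $\Fsep\ge G_{\lceil K/2\rceil}G_{\lfloor K/2\rfloor}-\frac12$, which is the lower bound in (\ref{airy}).

Conversely, on the levels $0,\dots,m$ we have $0\le P\le Q\le G_m$ and $P+Q\le2m+1$, while the Fock state $|m\rangle$ shows that $G_m\ge m+\frac12$. It follows that
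$$
\sqrt{Q^2+P^2}\le\sqrt{G_m^2+(2m+1-G_m)^2}=G_m+O(1).
$$
The Cauchy-Schwarz inequality, applied to (\ref{QP}), then gives with $\Pi=K_aK_b$
$$
F_1\le4\Pi-4\beta\,\Pi^{1/3}\big(K_a^{2/3}+K_b^{2/3}\big)+O(K)\le4\Pi-8\beta\,\Pi^{2/3}+O(K).
$$
The function $4\Pi-8\beta\Pi^{2/3}$ is convex on $[0,K^2/4]$, and for large $K$ its maximum is at the right end. This proves (\ref{airy}).

Separable inputs thus match NOON states asymptotically. They gain a factor of four over the one-mode states of Ref.~\cite{BB}, without needing a phase reference, and a factor of two over twin Fock states.

\subsection{Optimal state}

Let now $K\ge2$ and $0<\eta<1$. The number $l$ of bosons lost out of $K$ is binomial with parameters $K$ and $1-\eta$, and $M=K-l$ bosons survive. Our main result is
\begin{equation}\label{main}
\Fanc(K,\eta)=\Phi_K:=\max_{\sigma\ge0}\Phi_K(\sigma),\qquad
\Phi_K(\sigma)=\frac{\sigma(K+\sigma)}{1+\sigma}\;\E\,\frac{K-l}{l+\sigma}.
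\end{equation}
Expressions at $\sigma=0$ always mean limits $\sigma\downarrow0$; in particular $\Phi_K(0)=K^2\eta^K$. An optimal state is
\begin{equation}\label{state}
\sum_{n=0}^K\sqrt{\pi_n}\;|n,K-n\rangle_{cd}\,|n\rangle_{\rm anc},\qquad
\pi_n=\binom Kn\frac{(s)_n(s)_{K-n}}{(2s)_K},\quad s=\frac\sigma2 ,
\end{equation}
taken at the maximizing $\sigma$, where $(s)_n=s(s+1)\cdots(s+n-1)$.

To prove this we consider a classical problem. Arm $c$ contains $n$ of the $K$ bosons. An observer of the environment learns $l$ and the number $j$ of bosons lost from $c$, and estimates $2n-K$ by a function $e(l,j)$. Let $R_e(n)$ be the mean square error at given $n$, and let ${\cal B}(\pi)=\min_e\sum_n\pi_nR_e(n)$ be the Bayes risk of a distribution $\pi$.

In (\ref{up}) choose $h$ diagonal in $(l,j)$, with $2h=e(l,j)-(2j-l)$. After the loss, $2J$ has the value $(2n-K)-(2j-l)$. Hence every $K$-boson input, with any ancilla, obeys
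\begin{equation}\label{risk}
F_\eta\le\max_nR_e(n)\qquad\mbox{for every }e.
\end{equation}
On the other hand, consider a state of the form (\ref{state}) with arbitrary $\pi$. The ancilla and the surviving occupation numbers reveal $l$ and $j$. The output is thus a direct sum of pure states labeled by $(l,j)$, which $J$ does not couple. Each contributes the conditional variance of $2n$, so that $F_\eta={\cal B}(\pi)$. It remains to find $e$ and $\pi$ for which these two bounds meet.

The beta-binomial distribution in (\ref{state}) arises by drawing a probability from the ${\rm Beta}(s,s)$ law and placing each boson in $c$ with that probability. The posterior mean of this probability is $(j+s)/(l+\sigma)$, so the Bayes estimator is
\begin{equation}
e_\sigma(l,j)=\frac{K+\sigma}{l+\sigma}\,(2j-l).
\end{equation}
Put $u=(2n-K)/K$. Given $n$ and $l$, the variable $j$ is hypergeometric, and $2j-l$ has mean $lu$ and variance $lM(1-u^2)/(K-1)$. The conditional bias of $e_\sigma$ is $-u\sigma M/(l+\sigma)$, whence
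\begin{equation}\label{R}
R_{e_\sigma}(n)=A_K(\sigma)\,(1-u^2)+B_K(\sigma)\,u^2,
\end{equation}
with
\begin{equation}\label{AB}
A_K(\sigma)=\frac{(K+\sigma)^2}{K-1}\,\E\frac{lM}{(l+\sigma)^2},\qquad
B_K(\sigma)=\E\frac{\sigma^2M^2}{(l+\sigma)^2}.
\end{equation}
Averaging (\ref{R}) with $\sum_n\pi_nu^2=(K+\sigma)/[K(1+\sigma)]$ gives ${\cal B}(\pi)=\Phi_K(\sigma)$.

There are two cases. If $A_K(0)\le B_K(0)$, the maximum of (\ref{R}) at $\sigma=0$ is $B_K(0)=\Phi_K(0)$, and we set $\sigma_K=0$. Otherwise, since $B_K-A_K\to K^2\eta^2>0$ for $\sigma\to\infty$, there is a $\sigma_K>0$ with
\begin{equation}\label{eq}
A_K(\sigma_K)=B_K(\sigma_K).
\end{equation}
Then (\ref{R}) is independent of $n$ and equals $\Phi_K(\sigma_K)$. In both cases the bounds meet. Thus $\Phi_K=\Phi_K(\sigma_K)=\max_\pi{\cal B}(\pi)$ is the optimum for exactly $K$ bosons. For $K=0,1$ the estimator $2j-l$ and the uniform distribution give in the same way $\Phi_0=0$ and $\Phi_1=\eta$.

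Next, let the boson number fluctuate. Divide $K$ bosons into groups of $N$ and $K-N$, with independent optimal distributions. An observer who sees the losses of each group separately has Bayes risk $\Phi_N+\Phi_{K-N}$, and one who sees only the totals cannot do better. Hence $\Phi_K\ge\Phi_N+\Phi_{K-N}\ge\Phi_N+(K-N)^2\eta^K$. A dephased input is a mixture of states with fixed $N\le K$, so convexity gives
\begin{equation}\label{stab}
F_\eta\le\Phi_K-\eta^K\big\langle(K-\hat N)^2\big\rangle .
\end{equation}
This completes the proof of (\ref{main}). We also note that the choice $e=(2j-l)/(1-\eta)$ in (\ref{risk}) returns the known bound
\begin{equation}\label{lin}
\Phi_K\le\frac{\eta K}{1-\eta}.
\end{equation}

The NOON state has $F_\eta=K^2\eta^K$ without any ancilla. It is therefore optimal among all ancilla-assisted inputs when $A_K(0)\le B_K(0)$, that is, when
\begin{equation}\label{noon}
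\sum_{l=1}^{K-1}\binom Kl\frac{K-l}{l}\Big(\frac{1-\eta}{\eta}\Big)^l\le K-1 .
\end{equation}
For instance, at $K=2$ this means $\eta\ge2/3$. For smaller $\eta$, Eq.~(\ref{eq}) gives $\sigma_2=(2-3\eta)/\eta$ and $\Phi_2=\eta(2-\eta)^2/[2(1-\eta)]$.

Equation (\ref{main}) also yields the whole crossover. If $\gamma_K\to\gamma\in(0,\infty)$, then $A_K/K^2$ and $B_K/K^2$ tend to
\begin{equation}\label{ABinf}
A(\sigma)=\E_\gamma\frac{l}{(l+\sigma)^2},\qquad B(\sigma)=\E_\gamma\frac{\sigma^2}{(l+\sigma)^2}.
\end{equation}
As $\sigma$ grows, $A$ decreases to $0$ and $B$ increases from $e^{-\gamma}$ to $1$. Let $\gamma_0=0.80\ldots$ solve $\sum_{l\ge1}\gamma^l/(l\cdot l!)=1$. Put $\sigma(\gamma)=0$ for $\gamma\le\gamma_0$, and let $\sigma(\gamma)$ be the unique root of $A=B$ otherwise. The inequalities $\Phi_K(\sigma)\le\Phi_K\le\max\{A_K(\sigma),B_K(\sigma)\}$, taken at $\sigma(\gamma)$, show that
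\begin{equation}\label{f}
\Phi_K/K^2\to f(\gamma):=B\big(\sigma(\gamma)\big)\ge A\big(\sigma(\gamma)\big).
\end{equation}
At $\gamma=2.5$, for example, $f\approx0.18$, whereas the bound $K^2/(1+r)$ gives $0.29$.

The functional ${\cal B}(\pi)$ is the upper bound that was maximized numerically in Refs.~\cite{Dorner,DD}, where NOON states were found to be optimal at small loss. A general trade-off between the sensitivity of a probe and what the environment learns about the generator was established in Ref.~\cite{Faist}. The use of a beta-binomial prior to obtain an estimator of constant risk is due to Hodges and Lehmann \cite{HL}, and such minimax problems with a random sample size were treated in Refs.~\cite{He,Amrhein}. Our contribution here is to show that this classical construction solves the interferometric problem.

\subsection{Removing the ancilla}

We now show that, with an absolute constant $C$,
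\begin{equation}\label{noanc}
0\le1-\frac{\Fopt(K,\eta)}{\Phi_K}\le\min\Big\{\eta,\ \frac{C}{\eta^3K}\Big\}.
\end{equation}
In particular $\Fopt/\Phi_K\to1$ uniformly in $\eta$. The first entry of the minimum follows from (\ref{lin}), since $K$ bosons in mode $a$ give $F_\eta=\eta K$. For the second we use the state $\sum_n\sqrt{\pi_n}\,|n,K-n\rangle_{cd}$ with $\sigma=\sigma_K$. We may assume $\sigma>0$ and, taking $C\ge4$, also $\eta K\ge4$.

First we check that $\sigma\le K$. Weight the distribution of $l$ by $M^2$. The function $l/M$ increases and $(l+\sigma)^{-2}$ decreases with $l$, so their covariance is non-positive. Thus (\ref{eq}) implies
$$
\frac{\sigma^2}{(K+\sigma)^2}\le\frac{\E\,lM}{(K-1)\,\E M^2}=\frac{1-\eta}{1+(K-1)\eta}\le\frac14 .
$$

Now fix $l$, and let $k=n-j$ be the number of survivors in $c$. The conditional output is $\rho_l=\sum_j|u_j\rangle\langle u_j|$, where $u_j(k)=\sqrt{\pi(j,k)}$ and
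$$
\pi(j,k)=\binom lj\binom Mk\frac{(s)_n(s)_{K-n}}{(2s)_K}.
$$
Averages over this distribution are denoted by $\E_l$. Put $r_j(k)=(k-\E_l[k|j])\,u_j(k)$. Then $F_\eta$ is the average over $l$ of $F[\rho_l]$, while $\Phi_K$ is that of $4\sum_j\|r_j\|^2$. The two terms agree for $l=0$ and $l=K$, so let $1\le l\le K-1$. For a real antisymmetric matrix $\Omega$, inserting $L=-2i\Omega$ into (\ref{low}) gives
\begin{equation}\label{res}
4\sum_j\|r_j\|^2-F[\rho_l]\le4\sum_j\|r_j-\Omega u_j\|^2 .
\end{equation}

To choose $\Omega$, introduce
$$
x=s+n,\quad y=s+K-n,\quad x_0=s+k,\quad y_0=s+M-k,
$$
and $T=K+\sigma\le2K$, $T_0=M+\sigma$, $\kappa=T/T_0\le K/M$. We take as the only non-zero entries
$$
\Omega_{k+1,k}=-\Omega_{k,k+1}=\frac{\kappa}{l+\sigma}\sqrt{(k+1)(M-k)\,x_0(y_0-1)},\qquad 0\le k<M,
$$
which do not depend on $j$. One has
$$
\frac{\pi(j,k+1)}{\pi(j,k)}=\frac{(M-k)\,x}{(k+1)(y-1)},\qquad
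r_j(k)=-\frac{Y\,u_j(k)}{l+\sigma},\qquad Y=(M-k)x-ky .
$$
With $Z=\kappa\sqrt{x_0y_0/(xy)}\le\kappa$, substitution yields
\begin{equation}\label{D}
(r_j-\Omega u_j)(k)=\frac{u_j(k)}{l+\sigma}\,\big[(Z-1)Y+Z(S-S')\big],
\end{equation}
where
$$
S=ky\left(1-\sqrt{1-\frac{j}{x_0(x-1)}}\right),\qquad
S'=(M-k)x\left(1-\sqrt{1-\frac{l-j}{y_0(y-1)}}\right).
$$
It is understood that $S=0$ for $k=0$ and $S'=0$ for $k=M$.

The quantity $S$ vanishes unless $j,k\ge1$. In that case $x-1\ge n/2$, so that $0\le S\le Tj/(x-1)\le2Tj/n$. Since $j\le n$ and $\E_l[j|n]=ln/K$, we get $\E_lS^2\le4T^2l/K\le16Kl$. The same holds for $S'$ by symmetry, and both are non-negative, whence
\begin{equation}\label{t1}
\E_l\,Z^2(S-S')^2\le32\,\kappa^2Kl .
\end{equation}

For the other term put
$$
\alpha=x/T,\quad \alpha_0=x_0/T_0,\quad v=\alpha(1-\alpha),\quad W=j-ln/K,\quad \delta=\sigma(\tfrac12-\alpha).
$$
From $K\alpha=n+\delta$ one finds $T_0(\alpha-\alpha_0)=W-l\delta/K$ and $Y=T(W+M\delta/K)$. Moreover $Z^2=\alpha_0(1-\alpha_0)/v$, so that $|Z-1|\le|Z^2-1|\le|\alpha-\alpha_0|/v$. Therefore
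\begin{equation}\label{t2}
(Z-1)^2Y^2\le\frac{3\kappa^2}{v^2}\Big(W^4+W^2\delta^2+\frac{l^2}{K^2}\,\delta^4\Big).
\end{equation}
The mean of a convex function of a hypergeometric variable is at most that for the corresponding binomial variable \cite{Hoeffding}. As $n(K-n)/K^2\le v$, this gives $\E_l[W^2|n]\le lv$ and $\E_l[W^4|n]\le3l^2v^2+lv$. For $n=0,K$ we have $W=0$, and otherwise $v\ge1/(2K)$. Hence $\E_l\,W^4/v^2\le5Kl$.

Furthermore, $\alpha$ is the conditional mean, given $n$, of the ${\rm Beta}(s,s)$ variable. By Jensen's inequality,
$$
\E_l(\alpha-\tfrac12)^2\le\frac1{4(1+\sigma)},\qquad
\E_l(\alpha-\tfrac12)^4\le\frac3{16(1+\sigma)(3+\sigma)}.
$$
Together with $v\ge\sigma/(4T)$, these bounds give $\E_l\,\delta^2/v\le T$ and $\E_l\,\delta^4/v^2\le3T^2$. The mean of (\ref{t2}) is thus at most $3\kappa^2(5+2+12)Kl=57\kappa^2Kl$. By (\ref{D}) and (\ref{t1}), the right hand side of (\ref{res}) is at most
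$$
\frac{8(57+32)\,\kappa^2Kl}{(l+\sigma)^2}\le\frac{712\,K^3}{lM^2}\le\frac{12\cdot712\,K^3}{(l+1)(M+1)(M+2)} .
$$

It remains to average over $l$. Absorbing the denominators into the binomial coefficients shows that
$$
\E\frac1{(l+1)(M+1)(M+2)}\le\frac{\min\{1,1/\gamma_K\}}{\eta^2K^2}\le\frac{2}{\eta^2K^2(1+\gamma_K)} .
$$
Finally, $\E[M/(l+1)]=\eta K\,\E[1/(l'+1)]$, where $l'$ counts the losses out of $K-1$ bosons. Jensen's inequality then gives $\Phi_K\ge\Phi_K(1)\ge\eta K^2/[2(1+\gamma_K)]$. This proves (\ref{noanc}) with $C=48\cdot712$, a value we have not tried to optimize.

\subsection{Separable states with losses}

Let $\gamma_*=2.49\ldots$ be the positive root of
\begin{equation}\label{gstar}
\sum_{l\ge0}\frac{\gamma^l}{l!}\,\frac{l-1}{(l+1)^2}=0 .
\end{equation}
It is unique because only the constant term is negative. By (\ref{ABinf}), it is the value at which $\sigma(\gamma)=1$. We show that, for $K\to\infty$ and $\gamma_K\to\gamma\in[0,\infty]$,
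\begin{equation}\label{tri}
\lim\frac{\Fsep}{\Fopt}=1\ \ \mbox{if }\gamma\in\{0,\gamma_*,\infty\},\qquad
\limsup\frac{\Fsep}{\Fopt}<1\ \ \mbox{otherwise.}
\end{equation}

Consider first $\gamma=0$, and let $\rho$ be the dephased product state of Sec.~\ref{secA}. It is pure in each sector, so its symmetric logarithmic derivative has norm at most $2\|J\|\le K$. The operator in parentheses in (\ref{low}) then has norm at most $3K^2$. The state after the loss is at least $\eta^K\rho$, and thus within $2(1-\eta^K)\le2\gamma_K$ of $\rho$ in trace norm. Hence $F_\eta\ge F_1-6\gamma_KK^2=K^2(1-o(1))$, while $\Fopt\le K^2$.

For $\gamma=\infty$ we use a version of squeezed-light interferometry \cite{DBS} with bounded boson number. Prepare each mode in the uniform superposition of the $m=\lceil\gamma_K^{1/3}\rceil$ consecutive Fock states ending at $\lfloor K/2\rfloor$, and shift the phase of $b$ by $\pi/2$. For $J_z=(a^\dag a-b^\dag b)/2$, the output satisfies
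$$
|\langle[J,J_z]\rangle|\ge\eta\Big(\frac K2-m\Big)\Big(1-\frac1m\Big)^2,\qquad
4\Delta^2J_z\le\frac{\eta^2m^2}{6}+\eta\gamma_K .
$$
Taking $L\propto J_z-\langle J_z\rangle$ in (\ref{low}) gives
$$
F_\eta\ge\frac{|\langle[J,J_z]\rangle|^2}{\Delta^2J_z}\ge\frac{\eta K}{1-\eta}\Big(1-O(\gamma_K^{-1/3})\Big),
$$
which matches (\ref{lin}).

For $\gamma=\gamma_*$ we have $f=[A(1)+B(1)]/2=\frac12\E_\gamma(l+1)^{-1}$. By (\ref{twin}), twin Fock states attain this value.

We turn to the converse. Let $0<\gamma<\infty$ and $\sigma=\sigma(\gamma)$. By (\ref{f}) and (\ref{noanc}), $\Fopt/K^2\to f(\gamma)$. Suppose that pure product states $\psi$ achieve $F_\eta/K^2\to f(\gamma)$ along a subsequence. We must show that $\sigma=1$.

By (\ref{stab}), $\langle(K-\hat N)^2\rangle=o(K^2)$. Now $K-\hat N$ is the sum of the non-negative terms $K-K_a-K_b$, $K_a-a^\dag a$ and $K_b-b^\dag b$. Along a further subsequence, therefore, $a^\dag a/K\to t$ and $b^\dag b/K\to1-t$ in probability, for some $t\in[0,1]$. We may also assume that the phase distributions $|\sum_n\langle n|\psi_{a,b}\rangle e^{-in\phi}|^2d\phi/2\pi$ converge weakly. Let $\phi_a,\phi_b$ be independent angles with the limiting distributions, and define
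$$
\zeta_a=\sqrt t\,e^{i\phi_a},\qquad\zeta_b=\sqrt{1-t}\,e^{i\phi_b},\qquad g=2\,{\rm Re}\,\zeta_a^*\zeta_b .
$$
From here on $\E$ averages over these angles. We have
$$
\frac{\langle a^{\dag p'}a^p\rangle}{K^{(p+p')/2}}
=\sum_n\frac{\sqrt{(n+p)!\,(n+p')!}}{n!\,K^{(p+p')/2}}\,\langle\psi_a|n+p'\rangle\langle n+p|\psi_a\rangle
\ \to\ \E\,\zeta_a^{*p'}\zeta_a^p ,
$$
because the weights are bounded and tend to $t^{(p+p')/2}$ on the levels that carry all but a vanishing part of the norm. The same holds for $b$.

Let $|z\rangle$ be the coherent state of the environment with amplitudes $\sqrt\gamma\,(\zeta_a,\zeta_b)$, and let $|\psi_{pq}\rangle$ be the coefficient of $|p,q\rangle_E$ in (\ref{V}). In that coefficient $\eta^{\hat N}$ may be replaced by $e^{-\gamma}$ in the limit, and reordering the operators $a/\sqrt K$, $b/\sqrt K$ and their adjoints costs $O(1/K)$. Thus, for $m=0,1,2$,
$$
\langle\psi_{p'q'}|(2J/K)^m|\psi_{pq}\rangle\to\E\,g^m\langle p,q|z\rangle\langle z|p',q'\rangle .
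$$
The total weight of large $p+q$ is small uniformly in $K$, and $\|2J/K\|\le1$. Inserting $h=KH/2$ into (\ref{up}), we obtain
\begin{equation}\label{RH}
f(\gamma)\le{\cal R}(H):=\E\,\big\|(g-H)|z\rangle\big\|^2
\end{equation}
for every fixed bounded Hermitian operator $H$ on the environment.

Let $e_a,e_b$ be the environment modes and $\hat l$ their total number operator. Take
$$
H_0=\frac{e_a^\dag e_b+e_b^\dag e_a}{\hat l+\sigma},
$$
with $H_0=0$ on the vacuum. In the basis $(l,j)$ of the arms, $H_0$ has the eigenvalues $(2j-l)/(l+\sigma)$. In the state $|z\rangle$, $l$ is Poisson with mean $\gamma$, and $j$ is binomial with parameters $l$ and $(1+g)/2$. Hence
$$
{\cal R}(H_0)=\E\big[A(\sigma)(1-g^2)+B(\sigma)g^2\big]\le f(\gamma).
$$
By (\ref{RH}), $H_0$ minimizes ${\cal R}$, and the first variation must vanish:
\begin{equation}\label{stat}
\E\big[(g-H_0)|z\rangle\langle z|+|z\rangle\langle z|(g-H_0)\big]=0 .
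\end{equation}

The diagonal elements of (\ref{stat}) with $j=l$ give $\E g=0$ and
$$
\E\Big[(1+g)^l\Big(g-\frac l{l+\sigma}\Big)\Big]=0,\qquad l\ge1 .
$$
Since $g\le2\sqrt{t(1-t)}$, letting $l\to\infty$ forces $t=1/2$. Thus $g=\cos\phi$ with $\phi=\phi_a-\phi_b$, and the case $l=1$ reads
\begin{equation}\label{second}
\E\cos^2\phi=\frac1{1+\sigma}.
\end{equation}
The element of (\ref{stat}) between $|p,q\rangle$ and $|p',q'\rangle$ now gives
$$
\E\Big[e^{i(p-p')\phi_a+i(q-q')\phi_b}\Big(2\cos\phi-\frac{pe^{-i\phi}+qe^{i\phi}}{p+q+\sigma}-\frac{p'e^{i\phi}+q'e^{-i\phi}}{p'+q'+\sigma}\Big)\Big]=0,
$$
where a fraction is absent for the vacuum. Put $X_a=\E e^{2i\phi_a}$ and $X_b=\E e^{2i\phi_b}$. The choices $(p,q;p',q')=(1,1;0,0)$ and $(2,1;1,0)$ yield
$$
X_a+X_b=0,\qquad X_a+X_b=\frac{X_a+2X_b}{3+\sigma}+\frac{X_a}{1+\sigma},
$$
whence $X_a=X_b=0$. As the two phases are independent,
$$
\E\cos^2\phi=\tfrac12+\tfrac12\,{\rm Re}\,X_aX_b^*=\tfrac12 .
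$$
Comparison with (\ref{second}) gives $\sigma=1$, which proves (\ref{tri}).

Physically, an optimal product state must leave the phase of each input mode uniformly distributed. The fraction of bosons in one arm then follows the arcsine law, ${\rm Beta}(\frac12,\frac12)$, which is the optimal law ${\rm Beta}(\frac\sigma2,\frac\sigma2)$ only at $\gamma_*$. This is consistent with the numerical observation that twin Fock states can come close to the optimum in the presence of losses \cite{Datta}.

\section{Conclusions}

For equal losses in the two arms, the optimality of NOON states extends to a one-parameter family of beta-binomial states. They give the exact ancilla-assisted maximum of the quantum Fisher information for every maximum boson number and every transmissivity. Without an ancilla, the same value is exact under condition (\ref{noon}) and otherwise holds up to the error in (\ref{noanc}).

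Whether the input modes must be entangled to reach this optimum depends, for large $K$, only on the mean number of lost bosons. Entanglement is dispensable when this number vanishes or diverges. At every finite positive value except $\gamma_*$, it raises the quantum Fisher information by a factor that stays above one. We have not determined the size of this factor. Our results concern local estimation, and the cases of unequal losses and of an external phase reference remain to be solved at finite $K$.

\end{document}
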